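\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}{Definition}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\EXP{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cE{{\mathcal E}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\eps{\varepsilon}

\begin{document}

\title{Energy transfer and joint diffusion of $N$ Lorentz disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any number of small hard disks move in a finite horizon periodic configuration of dispersing scatterers and collide elastically with each other. We show that their diffusive limit is a mixture of independent Brownian motions. On the time scale $\log\log t$ the energies converge to an explicit Markov process of pairwise exchanges, whose stationary law is the mixing measure. This holds for an absolutely continuous initial law if and only if the disks almost surely separate at a polynomial rate. The probability of such separation tends to one as the initial distances grow, and also as the radius shrinks. Pajor-Gyulai and Sz\'asz obtained a mixture of Gaussian laws for a stochastic model of two disks.
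\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The joint diffusive limit of several interacting particles need not be the product of their individual limits. In the one-dimensional mechanical system of \cite{Sz80}, two tagged particles move together or independently according to their initial distance. In the symmetric exclusion process they become independent whenever they are diffusive \cite{KV86}.

One disk in a planar periodic Lorentz gas with finite horizon converges to a Brownian motion whose covariance is proportional to the speed \cite{BS81,BCS91}. Pajor-Gyulai and Sz\'asz \cite{PGSz12} observed that collisions between two such disks are rare but cannot be ignored, because they change the speeds. They predicted that the limit is a mixture. They proved this for the law at a single time in a model of two random walks with internal states, where molecular chaos and the ergodicity of the energy exchange are assumptions. The closest results for deterministic dynamics concern one particle in a locally perturbed Lorentz gas \cite{DSzV08,DSzV09} and the first collision of two small disks on a torus \cite{DN16}.

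Here we treat the mechanical model itself, with an arbitrary number $N$ of disks. For $N\ge3$ the problem is no longer one of renewal theory. The relative configuration is transient, while every pair keeps meeting. A given pair meets at rate one on the scale $\log\log t$, as for planar random walks \cite{ET60,CG86}. One meeting consists of many collisions, and in its course the pair forgets how its energy was divided. The energies therefore converge to an exchange process of the kind studied in \cite{KMP82,GG08,GKSz12}. The radius is fixed throughout this limit. The stationary law of the exchange process is the mixing measure, and it differs from the microcanonical law for every $N$.

The conclusion needs the disks to separate. We identify the invariant set on which it holds and show that this set has asymptotically full density. We do not prove that its complement has measure zero.

Section 2 contains the model, the main results and the three tools of the proof. Section 3 proves a local limit theorem for a slightly perturbed Lorentz particle, and Section 4 proves the main results. Section 5 collects some remarks. The other two tools, a shadowing theorem and the description of one encounter, are proved in the appendices.

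\section{The Model. Main result. Methods}

\subsection{The Model}

\subsubsection{The disks}
Let $D\subset\R^2$ be the complement of a locally finite $\Z^2$-periodic family of bounded open convex sets. They have disjoint closures and smooth boundaries of positive curvature, and the horizon is finite. The table $D$ is the region available to the \emph{center} of a disk, and we keep it fixed. A point particle of unit speed in $D$ converges, in the diffusive scaling, to a Brownian motion with a positive definite covariance matrix $\sigma$.

We take $N\ge2$ disks of radius $r\le1$ and unit mass, with centers $q_i\in D$, $|q_i-q_j|\ge2r$, and velocities $v_i$. The centers are reflected specularly at $\partial D$, and the disks collide elastically. We write $\lambda_i=|v_i|$, $\theta_i=v_i/|v_i|$ and $E_i=|v_i|^2$, and we normalize $\sum E_i=1$. The flow preserves the infinite Liouville measure on this energy surface.

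\subsubsection{The energy exchange process}
Let
\begin{equation}\label{pi}
\pi(dw)=\tfrac34\big(\sqrt w+\sqrt{1-w}\big)\,dw,\qquad 0<w<1 .
\end{equation}
Consider the Markov process on the simplex $\{E_i\ge0,\ \sum E_i=1\}$ in which each unordered pair $\{i,j\}$, at rate one, makes the jump
\[
(E_i,E_j)\longmapsto\big(w(E_i+E_j),\,(1-w)(E_i+E_j)\big),\qquad w\sim\pi .
\]
Each jump is a multiplication by a random stochastic matrix. With positive probability the product of these matrices over a unit time has all entries bounded below. Hence two copies driven by the same jumps approach each other exponentially fast in mean. So there is a unique stationary law $\pi_N$, and it attracts all initial laws uniformly. We denote the stationary process by $(\cE(a))_{a\in\R}$.

\subsection{Main result}

\subsubsection{Notations and conditions}
Put $d(t)=\min_{i\ne j}|q_i(t)-q_j(t)|$ and
\[
\Omega=\Big\{\text{for some }c>0,\quad \max_{u\le t}d(u)\ge t^c\ \text{ for all large }t\Big\}.
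\]
This set is invariant under the flow. Let $W_1,\dots,W_N$ be Brownian motions with covariance $\sigma$, and let $U_1,\dots,U_N$ be uniform on $S^1$. These are independent of each other and of $\cE$. The centered Gaussian density with covariance $\Sigma$ is $g_\Sigma$.

\subsubsection{Main result}

\begin{theorem}\label{main}
There is $r_0=r_0(D)>0$ with the following property. Let $r<r_0$ and $N\ge2$, and let $P$ be an absolutely continuous initial law with $P(\Omega)=1$. Then, as $T\to\infty$, jointly for $i=1,\dots,N$,
\[
\Big(\frac{q_i(Tt)}{\sqrt T}\Big)_{t\ge0}\Rightarrow\big(\cE_i(0)^{1/4}W_i(t)\big)_{t\ge0},\qquad
\theta_i(T)\Rightarrow U_i,\qquad
\big(E_i(T^{e^a})\big)_{a\in\R}\Rightarrow\big(\cE_i(a)\big)_{a\in\R}.
\]
The first convergence is in $C([0,\infty),\R^2)$ and the last is that of finite dimensional distributions. In particular, the limit law of $(q_i(T)/\sqrt T,\theta_i(T))_{i\le N}$ has the density
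\[
\frac1{(2\pi)^N}\int\prod_{i=1}^Ng_{\sqrt{E_i}\,\sigma}(x_i)\,\pi_N(dE).
\]
Conversely, if the positions have this limit law under an absolutely continuous $P$, then $P(\Omega)=1$.
\end{theorem}

\begin{theorem}\label{size}
Let $N\ge2$.
\begin{enumerate}
\item[(a)] Let $P$ be the normalized Liouville measure on the states whose centers lie in $N$ given unit cells at mutual distances at least $d$. For large $d$,
\[
P(\Omega)\ge1-C\,\frac{(\log\log d)^3}{\log d}.
\]
\item[(b)] For a fixed absolutely continuous law $P$ on $D^N\times S^{2N-1}$, we have $P(\Omega)\to1$ as $r\to0$.
\end{enumerate}
\end{theorem}

\subsection{Methods}

Constants $c,C$ may depend on $D$ and $N$. The parameter $T$ is a large time horizon. A quantity is \emph{negligible} if it is $O(T^{-k})$ for every $k$. We set
\[
L=(\log T)^{40},\qquad \rho=L^9,\qquad \eps=T^{-A},
\]
where $A\ge10$ is fixed in Theorem \ref{shadow}. Two disks are \emph{close} if their centers are within distance $\rho$.

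\subsubsection{The kicked process}
We perturb the dynamics. At rate $\lambda_i/L$, the pair $(q_i,\theta_i)\in\R^2\times S^1$ is shifted by $\eps\zeta$, where $\zeta$ has a fixed smooth even density supported in the unit ball of $\R^3$. The kick is cancelled if the new configuration is forbidden.

Kicks leave the speeds unchanged and have a symmetric kernel. The kicked process therefore preserves Liouville measure, and its adjoint is obtained by reversing the velocities. Outside a negligible event, all kicks up to time $T^3$ together move a disk by less than $1$.

In the proofs we let the total energy vary. A \emph{smooth law} is a probability law whose density is Lipschitz and has compact support in $\{1/2<|v|<2\}$, where $v=(v_1,\dots,v_N)$.

\begin{theorem}[Shadowing]\label{shadow}
There is $A=A(N)$ with the following property. Let $P$ be smooth, $T\ge T_0$ and $r\ge T^{-2}$. Switch the kicks on at any fixed time in $[0,T]$. Then the true trajectory $(q,v)$ and the kicked one $(\tilde q,\tilde v)$, both with initial law $P$, can be coupled so that with probability at least $1-1/T$
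\[
v(T)=\tilde v(T),\qquad \sup_{[0,T]}|q-\tilde q|\le T^{-3},
\]
and $|v-\tilde v|\le T^{-3}$ except within time $T^{-3}$ of a collision. The threshold $T_0$ depends only on $D$, $N$, the Lipschitz constant of the density and the diameter of its support.
\end{theorem}

\subsubsection{Local limit theorem}
A kicked disk which does not interact with the others is called \emph{free}. It is a time change of one Markov process of unit speed on $\cM=D\times S^1$. Let $m$ be the Liouville measure on $\cM$ which gives mass one to $\cM_0=\cM/\Z^2$.

\begin{theorem}[Local Limit Theorem]\label{LLT}
There are matrices $\sigma_T\to\sigma$ such that the following holds for $L^C\le u\le T^3$. Up to a negligible measure, the law at time $u$ of the free particle started at any $x=(q,\theta)$ is $p_u(x,x')\,m(dx')$, where, uniformly,
\[
p_u(x,x')=g_{u\sigma_T}(q'-q)+o(1/u),\qquad \sum_{n\in\Z^2}p_u(x,x'+n)\le C .
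\]
\end{theorem}

\begin{corollary}\label{free}
Consider independent free disks with arbitrary initial states and speeds, and times up to $T^2$. Put $X=q_1-q_2$.
\begin{enumerate}
\item[(a)] $\EXP\sup_{u\le t}|q_i(u)-q_i(0)|^2\le C(\lambda_it+L^3)$.
\item[(b)] $\Prob(|q_i(t)-z|\le y)\le Cy^2/(\lambda_it)$ for all $z$, if $y\ge1$ and $\lambda_it\ge L^C$.
\item[(c)] If $\tau$ is a stopping time before which $\rho\le|X|\le T^2$, then
\[
\big|\EXP\log|\sigma_T^{-1/2}X_\tau|-\log|\sigma_T^{-1/2}X_0|\big|\le L^{-1/2}.
\]
Here $\tau$ need not be bounded. Consequently, for $\rho\le a\le|X_0|\le b\le T^2$,
\begin{equation}\label{hit}
\Prob(|X|\text{ reaches }b\text{ before }a)=\frac{\log(|X_0|/a)+O(1)}{\log(b/a)} .
\end{equation}
\end{enumerate}
\end{corollary}

\subsubsection{One encounter}
Consider two interacting kicked disks with $E_1=w$ and $E_2=1-w$. Let
\[
\omega\ge(\log\log T)^3,\qquad \ell=e^{10\omega},\qquad \ell^5\le R\le\sqrt T .
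\]
Divide time into \emph{steps} of length $\ell^2$. A step is \emph{close} if the disks are close at some moment in it. Let $\vartheta$ be the first time at which they are close, and let $\vartheta'$ be the first later time at which $|X|\ge R$.

\begin{theorem}\label{pair}
Start from a finite measure on $\{|X|\ge\ell^3\}$ under which $w$ has density at most $H\le4e^\omega$. Restrict it to $\{\vartheta\le T^2\}$. After an event of mass at most $e^{-\omega}$ is discarded, the following hold.
\begin{enumerate}
\item[(i)] At most $(\log T)^3$ close steps occur before $\vartheta'$.
\item[(ii)] The share $w(\vartheta')$ has density at most $H(\log T)^5$.
\item[(iii)] Suppose that $r<r_0$ and $\eta>0$ are fixed, $\omega\le(\log\log T)^6$ and $R\ge T^\eta$. Take an event of mass $p$ determined by the history up to $\vartheta$ and by independent randomness. On this event the law of $w(\vartheta')$ is within $o(1)p+e^{-\omega}$ of $p\,\pi$ in total variation.
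\end{enumerate}
\end{theorem}

\subsubsection{Sketch of proof of the main result}
\begin{enumerate}
\item By Theorem \ref{shadow} we may study the kicked process, which is Markov and in which distant disks are independent.
\item When all distances are about $\sqrt t$, pairs meet one at a time, each at rate one in $\log\log t$.
\item A pair might stay together for a long time. Theorem \ref{pair}(i) excludes this as long as the law of the energies has a moderate density. By (ii) this density grows very slowly, so the errors can be summed over all time scales.
\item By (iii), each meeting is a jump of $\cE$.
\item Each polynomial separation gives a positive chance of entering the regime of (2) and (3). On $\Omega$ there are enough such chances.
\end{enumerate}

\section{Proof of the Local Limit Theorem and of related results}

\subsection{Preparatory facts}
We use the following facts about one particle without kicks. A \emph{standard pair} is a short homogeneous unstable curve $W$ in the collision space, with a regular probability density \cite[Ch.~7]{CM06}. Its image after $n$ collisions is a mixture of standard pairs, called \emph{components}. Let $\varrho_n$ be the distance from the $n$th iterate to the ends of its component.

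\begin{enumerate}
\item[(S1)] \emph{Growth Lemma} \cite[Ch.~5, 7]{CM06}. We have $\Prob(\varrho_n<y)\le Cy/|W|$. There is $\Lambda>1$ such that two points of one component were $C\Lambda^{-j}$-close $j$ collisions earlier. A uniform direction at a fixed interior point of $D$ gives a mixture of standard pairs with $\Prob(\varrho_n<y)\le Cy^c$.

\item[(S2)] \emph{Invariance principle.} As $u\to\infty$, the process $(q(ut)-q(0))/\sqrt u$ converges to Brownian motion with covariance $\sigma$, uniformly over standard pairs with $|\log|W||\le u^{1/4}$. Also
\[
\EXP\sup_{t\le u}|q(t)-q(0)|^4\le C(1+u^2+|\log|W||^4).
\]
The Coupling Lemma \cite[Ch.~7]{CM06} reduces both statements to the stationary case \cite{BCS91,MT12}. See also \cite{DSzV08} and \cite[Section 6]{NT20}.

\item[(S3)] \emph{Stable manifolds} \cite[Ch.~5, 6]{CM06}. A point of a standard pair has a homogeneous stable manifold of radius at least $c\min_n\Lambda^n\varrho_n$. Holonomy along these manifolds has a bounded Jacobian. There are rectangles of stable and unstable manifolds on which the invariant measure is positive and comparable to a product. Going around a quadrilateral in such a rectangle, along the strong stable and unstable manifolds of the flow, produces a time shift equal to its symplectic area.

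\item[(S4)] \emph{Mixing and ergodicity.} Let $\Phi^u$ be the flow. For Lipschitz functions on $\cM_0$,
\[
\Big|\int f\cdot g\circ\Phi^u\,dm-\int f\,dm\int g\,dm\Big|\le C\|f\|_{\rm Lip}\|g\|_{\rm Lip}\,e^{-c\sqrt u}
\]
by \cite{Ch07}. The flow on $\cM$ is ergodic \cite{S89,P00}.
\end{enumerate}

\subsection{The kicked particle modulo translations}
Let $S^u$ be the transition semigroup of the free particle, let $K$ be the kick operator, and put $U^ag=g\circ\Phi^a$.

Every billiard trajectory spends a fraction $O(\sqrt\eps)$ of its time within $\eps$ of $\partial D$. So, from any state and with probability at least $c$, there are exactly two kicks in $[0,3L]$, at least $L$ apart, and the first occurs farther than $\eps$ from $\partial D$. The first kick produces a density with Lipschitz norm $O(\eps^{-4})$. By (S4), the density on $\cM_0$ after the second kick is at least $c$. This is Doeblin's condition. With interpolation it gives
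\begin{equation}\label{gap}
\|S^u-\Pi\|\le Ce^{-cu/L}\quad\text{on }L^\infty(\cM_0)\text{ and on }L^2(\cM_0),
\end{equation}
where $\Pi$ is integration against $m$. The stationary drift vanishes by time reversal. Let $\sigma_T$ be the asymptotic covariance per unit time.

\begin{lemma}\label{IP}
We have $\sigma_T\to\sigma$. Let $u,T\to\infty$, and start the free particle from a standard pair with $|\log|W||\le u^{1/4}$ or, if $u\ge L^3$, from any state. Then $(q(ut)-q(0))/\sqrt u$ converges to Brownian motion with covariance $\sigma$. This remains true if the kicks are suppressed for an initial time of at most $L$.
\end{lemma}

\begin{proof}
A kick away from $\partial D$ produces a mixture of standard pairs for which $|\log|W||$ is $O(\log T)$, up to an exponential tail. By (S2), given the past, the path until the next kick is asymptotically a Brownian path run for an exponential time of mean $L$. Its maximum has fourth moment $O(L^2)$. This settles the case $u=O(L)$.

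It also shows that the displacement between two kicks has conditional mean $o(\sqrt L)$ and conditional covariance $L(\sigma+o(1))$. Kicks near $\partial D$ have conditional probability $O(\sqrt\eps)$ and displacements with moments polynomial in $L$, so they do not affect these estimates on average. The states just before the kicks form a Markov chain on $\cM_0$ with a Doeblin constant independent of $T$ and with zero stationary drift. Subtracting a coboundary of size $o(\sqrt L)$ therefore makes the displacements martingale differences. This gives $\sigma_T\to\sigma$, and the martingale invariance principle covers $u/L\to\infty$. From an arbitrary state the displacement before the first kick is of order $L$, which is $o(\sqrt u)$ if $u\ge L^3$.
\end{proof}

\subsection{Aperiodicity}
The next lemma adapts the four-loop argument for the mixing of billiard flows \cite[Ch.~6]{CM06}. Call a sequence $h_n$ of measurable functions on $\cM$ \emph{flat} if it has the following property. Whenever $y,y'$ are random points with absolutely continuous laws which lie on a common strong stable manifold, or on a common strong unstable manifold, $h_n(y)-h_n(y')\to0$ in probability.

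\begin{lemma}\label{flat}
For a flat sequence, $h_n(y)-h_n(y')\to0$ locally in measure on $\cM\times\cM$.
\end{lemma}

\begin{proof}
Call a set $B$ \emph{rigid} if the conclusion holds on $B\times B$ for every flat sequence. Take a rectangle as in (S3), with coordinates $(\alpha,\beta)$ and measure comparable to $m_1\otimes m_2$. Choose independently $\alpha,\alpha_1,\alpha'\sim m_1$, $\beta,\beta'\sim m_2$, and a uniform $s\in[0,1]$. Starting at $\Phi^s(\alpha,\beta)$, follow strong manifolds over the path
\[
(\alpha,\beta)\to(\alpha_1,\beta)\to(\alpha_1,\beta')\to(\alpha',\beta'),
\]
and arrive at $\Phi^{s'}(\alpha',\beta')$. Each vertex has an absolutely continuous law. By the area formula in (S3), $s'$ is a monotone function of $\alpha_1$, and its increment over an interval $I$ is at least $c\,m_1(I)\,m_2([\beta,\beta'])$. So the two endpoints have a joint density.

Let $B_y$ be the section at $y$ of the set where this density is positive. By separability of $L^1$ there is a set $B$ of positive measure such that $m(B_y\cap B_{y'})>0$ for all $y,y'\in B$. This set is rigid.

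Flow images of rigid sets are rigid. So is the union of two rigid sets which overlap in positive measure. Since $\Phi^sB$ overlaps $B$ for small $s$, the set $\bigcup_{s\in\mathbb Q}\Phi^sB$ is rigid. It is invariant mod $0$, so it has full measure by (S4).
\end{proof}

For $\xi\in[-\pi,\pi]^2$, let $S_\xi^u$ be the action of $S^u$ on functions satisfying $g(x+n)=e^{i\xi\cdot n}g(x)$, with the $L^2$ norm over one cell. Fix $u_0=CL$ so that the norm in \eqref{gap} is at most $1/4$ for $u=u_0$.

\begin{lemma}\label{aper}
Fix $c_1>0$. For large $T$ and $|\xi|\ge c_1/L$ we have $\|S_\xi^{2u_0}\|\le1-c|\xi|^2$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $T\to\infty$, there are unit vectors $f$ with $\|S^{2u_0}_\xi f\|\ge1-\gamma$ and $\gamma=o(|\xi|^2)$. Put $g=S_\xi^{u_0}f$. Both $S_\xi^{u_0}g$ and $(S_\xi^{u_0})^*g$ have norm at least $1-2\gamma$. Since $S_0^{u_0}|g|\ge|S_\xi^{u_0}g|$, the bound \eqref{gap} gives $|g|\to1$ in $L^2$.

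The operator $S^{u_0}_\xi$ is an average of products of flows and kicks. With probability at least $c$, the factors applied first are $U^a$ with $a\ge L$ and then $K$. Hence $\|KU^ag\|\ge1-C\gamma$ for some $a\ge L$. As $K$ is a self-adjoint contraction,
\[
\|g-U^{-a}K^2U^ag\|\le C\sqrt\gamma .
\]
Away from the $\eps$-neighborhood of $\partial D$, the function $K^2U^ag$ is $\eps^{-C}$-Lipschitz. The map $\Phi^{-a}$ contracts strong unstable manifolds by a factor $e^{-cL}$. So $g(y)-g(y')=o(|\xi|)$ in probability for unstable pairs as in the definition of flatness. The adjoint gives the same for stable pairs.

Put $k=\lceil1/|\xi|\rceil$. Then the functions $h=(g/|g|)^k$ form a flat sequence. But $h(x+n)=e^{ik\xi\cdot n}h(x)$, and $k\xi$ stays away from $2\pi\Z^2$. This contradicts Lemma \ref{flat}.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{LLT}]
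We use Fourier inversion, as in \cite{KSz83,PGSz12}. Discard the paths which have no executed kick in the first $L^2$ units of time, or none in the last $L^2$. Their probability is $O(e^{-cL})$. After one executed kick the density is $O(\eps^{-3})$. By \eqref{gap}, the density $f_x$ at time $2L^2$ projects to a function on $\cM_0$ which differs negligibly from $1$ in $L^2$. Up to a negligible part, it is supported within $3L^2$ of $x$.

Time reversal gives a similar function $f^*_{x'}$ at the other end, and
\[
p_u(x,x')=\int f_x\cdot S^{u-4L^2}f^*_{x'}\,dm .
\]
Summing over the translates of $x'$ gives the second claim.

Now decompose this integral over $\xi$. After conjugation by $e^{i\xi\cdot q}$, the operator $S_\xi^{u_0}$ acts on $L^2(\cM_0)$, and its $k$th derivative in $\xi$ has norm $O(L^k)$. For $|\xi|\le c_1/L$, perturbation theory gives a leading eigenvalue
\[
\exp\big(-\tfrac12u_0\,\xi\cdot\sigma_T\xi+O(L^3|\xi|^3)\big)
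\]
with projection $\Pi+O(L|\xi|)$, and a remainder whose powers decay geometrically. Up to the phases $e^{i\xi\cdot q}$, $e^{i\xi\cdot q'}$ and negligible terms, the transforms of $f_x$ and $f^*_{x'}$ are $1+O(L^2|\xi|)$. The range $|\xi|\le L^{-3}$ thus contributes $g_{u\sigma_T}(q'-q)+O(L^Cu^{-3/2})$.

For $L^{-3}\le|\xi|\le c_1/L$, the proof of Lemma \ref{aper} applies unchanged, since it only uses that $\eps^{-C}e^{-cL}=o(|\xi|)$. So the whole range $|\xi|\ge L^{-3}$ contributes $O(e^{-cu/L^7})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
Part (b) follows from Theorem \ref{LLT}. By \eqref{gap} there is a function $\chi=O(L)$ on $\cM_0$ such that $q+\chi$ is a martingale. Its conditional covariance over arclength $u$ is $u\sigma_T+O(L^3)$. Doob's inequality gives (a).

For (c), rescale time so that $\lambda_1^2+\lambda_2^2=1$. Observe $Y=\sigma_T^{-1/2}(X+\chi_1-\chi_2)$ at multiples of $L^6$. Outside a negligible event the increments are $O(L^6)$. Their conditional covariance is $(\lambda_1+\lambda_2)L^6I+O(L^3)$. For a smooth function $F$, the conditional mean increment of $F(Y)$ is therefore
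\begin{equation}\label{taylor}
\tfrac12(\lambda_1+\lambda_2)L^6\Delta F+O\big(L^3|D^2F|+L^{12}|D^3F|\big).
\end{equation}
It follows that both $|Y|^{1/L}$ and $|Y|^{-1/L}$ are submartingales while $|X|\ge\rho/2$. Stop them at the first multiple of $L^6$ after $\tau$ and expand the exponentials. The mean change of $\log|Y|$ is $O(L^{-1}\log^2T)$. Returning to $X_\tau$ costs $O(L^6/\rho)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{size}}

\subsection{Spread states}
In this subsection the process is the kicked one, and
\[
s\le T,\qquad (\log\log T)^3\le\omega\le c_0\log s,
\]
where $c_0=c_0(N)$ is small. Densities of $E=(E_1,\dots,E_N)$ refer to Lebesgue measure on $\R_+^N$. Up to a constant, this is the image of Lebesgue measure on the velocities.

\begin{definition}
The state at time $t$ is \emph{$\omega$-spread} if, for every $i$,
\[
\lambda_i\ge e^{-\omega},\qquad d(t)\ge e^{-2\omega}\sqrt t,\qquad |q_i(t)-q_i(0)|\le e^{2\omega}\sqrt t .
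\]
A measure $P'$ of mass $|P'|\le1$ on histories up to time $t$ is \emph{$\omega$-good at $t$} if the state is $\omega$-spread and $E(t)$ has density at most $e^\omega$.
\end{definition}

\begin{lemma}\label{spread}
Let the disks move freely from an $\omega$-spread state at time $\tau\in[s,T]$. Each of {\rm(i)--(iii)} holds with probability $1-O(e^{-\omega})$.
\begin{enumerate}
\item[(i)] $|q_i(t)-q_i(\tau)|\le e^\omega\sqrt{t-\tau+1}$ for all $i$ and all $t\le T$.
\item[(ii)] The state is $\omega$-spread at a given time $t\in[8\tau,T]$.
\item[(iii)] If a given pair first becomes close at $\vartheta\le T$, then all other distances are at least $e^{-5\omega}\sqrt\vartheta$ at that time.
\end{enumerate}
Moreover, a free pair whose distance at time $t\ge s$ is at least $e^{-C\omega}\sqrt t$ becomes close before time $t'\le T$ with probability at most
\begin{equation}\label{meet}
1-\frac{\log t}{\log t'}+O\Big(\frac\omega{\log s}\Big).
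\end{equation}
Equality holds if, in addition, the distance is at most $e^{C\omega}\sqrt t$ and the speeds are at least $e^{-\omega}$.
\end{lemma}

\begin{proof}
Part (i) is Corollary \ref{free}(a) on dyadic intervals. Part (ii) follows from (i) and Corollary \ref{free}(b). By (i) we have $\vartheta-\tau\ge e^{-8\omega}\vartheta$. Any other pair contains a disk which is independent of $\vartheta$ and of all the remaining disks, so Corollary \ref{free}(b) gives (iii).

Before $t'$ the distance grows by at most $3e^\omega\sqrt{t'}$, so \eqref{hit} gives the upper bound \eqref{meet}. For the lower bound we may assume $t'\ge e^{C'\omega}t$ with $C'$ large. By Corollary \ref{free}(b), the distance exceeds $e^{-2\omega}\sqrt{t'}$ at time $t'$, and \eqref{hit} applies again.
\end{proof}

\begin{lemma}\label{encounter}
Let $P'$ be a measure of mass at most one on histories up to a stopping time $\tau\in[s,T]$. Suppose that the state at $\tau$ is $\omega$-spread and that $E(\tau)$ has density at most $H\le e^\omega$. Let $\vartheta$ be the next time at which some pair is close, and put $\tau'=e^{10\omega}\vartheta$. From $\{\tau'\le T\}$ one can discard mass at most
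\[
C|P'|\,\omega/\log s+e^{-2\omega/3}
\]
so that on the rest the following hold. Only that pair interacts during $[\vartheta,\tau']$. The state at $\tau'$ is $\omega$-spread. The density of $E(\tau')$ is at most $H(\log T)^7$.
\end{lemma}

\begin{proof}
Say the pair is $\{1,2\}$. From time $\tau$ on, consider the system in which only this pair interacts. It agrees with the full system until another pair becomes close.

Disintegrate $P'$ with respect to Lebesgue measure in $(E_1+E_2,E_3,\dots,E_N)$. The share $w=E_1/(E_1+E_2)$ then has density at most $(E_1+E_2)H$. Rescale time by $\sqrt{E_1+E_2}\in[e^{-\omega},2]$. Apply Theorem \ref{pair} with $R$ the largest power of $2$ below $\sqrt\vartheta$; there are $O(\log T)$ possible values. Part (ii) of that theorem gives the density bound at $\vartheta'$. This bound also lets us discard the event that a speed at $\vartheta'$ is below $e^{-\omega}$.

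By part (i), the interval $[\vartheta,\vartheta']$ consists of at most $(\log T)^3$ periods of interaction and at most as many periods of free motion. A period of interaction runs from the first close moment of a step to the end of that step, and it lasts at most $e^{21\omega}$. By Corollary \ref{free}(b) we may assume that each free period lasts at most $e^{3\omega}R^2$. Thus $\vartheta'\le e^{4\omega}\vartheta$. By Corollary \ref{free}(a) we may assume that no disk moves more than $e^{4\omega}\sqrt\vartheta$ during $[\vartheta,\vartheta']$.

Free motion from $\vartheta'$ to $\tau'$ now produces an $\omega$-spread state, as in Lemma \ref{spread}(ii). By \eqref{meet}, the pair $\{1,2\}$ becomes close again in this time with probability $O(\omega/\log s)$.

Finally take another pair, with relative position $X'$. By Lemma \ref{spread}(iii) we may assume $|X'_\vartheta|\ge e^{-5\omega}\sqrt\vartheta$. If $|X'_\vartheta|>10T$ there is nothing to prove. Otherwise stop at $\tau'$, or when $|X'|\le e^{30\omega}$, or when one of the bounds above fails.

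Consider $\log|\sigma_T^{-1/2}X'|$. A period of interaction changes it by $O(e^{-9\omega})$. A free period changes its mean by at most $L^{-1/2}$, by Corollary \ref{free}(c). So its total mean change is $o(1)$. It cannot rise by more than $C\omega$, while reaching $e^{30\omega}$ is a fall of at least $\frac14\log s$. That fall therefore has probability $O(\omega/\log s)$.
\end{proof}

Fix $h=1/(4N^2)$.

\begin{lemma}\label{window}
Let $s'=s^{1+h}\le T$ and $\omega'=\omega+(\log\log T)^3\le c_0\log s$. A measure $P'$ which is $\omega$-good at $s$ becomes $\omega'$-good at $s'$ after mass at most $C|P'|\,\omega'/\log s+e^{-\omega'/2}$ is discarded.
\end{lemma}

\begin{proof}
Apply Lemma \ref{encounter} repeatedly, with $\omega'$, as long as $\vartheta\le e^{-11\omega'}s'$. By \eqref{meet}, from each spread state the probability of a further encounter before $s'$ is at most $1/2$. The masses to which the lemma is applied thus decrease geometrically.

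Discard the histories with more than $(\log\log T)^{3/2}$ encounters. For the others, the factors $(\log T)^7$ multiply and add up to less than $\exp((\log\log T)^3)$. Also discard the histories with an encounter starting in $[e^{-11\omega'}s',s']$. By Lemma \ref{spread}(ii) and \eqref{meet}, this has conditional probability $O(\omega'/\log s)$ at each stage. Lemma \ref{spread}(ii) gives a spread state at $s'$.
\end{proof}

\subsection{Back to the true dynamics}

\begin{lemma}\label{forever}
Let $P$ be smooth and $s$ large, with $r\ge s^{-2}$. Let $P'\le P$ be $\omega$-good at $s$ for the true dynamics, where $(\log\log s)^3\le\omega\le c\log s$. Put $T_j=s^{(1+h)^j}$. Then there are measures $P_j\le P$ of mass at least $|P'|-C\omega/\log s$ such that, for large $j$, the measure $P_j$ is $(\log\log T_j)^5$-good at $T_j$. Moreover,
\[
P(\Omega)\ge|P'|-C\omega/\log s .
\]
\end{lemma}

\begin{proof}
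Suppose that $P_j$ is $\omega_j$-good at $T_j$. Use the horizon $T=T_{j+1}$ and switch the kicks on at $T_j$. Up to $T_j$ the kicked process is the true one, so Lemma \ref{window} applies to $P_j$.

Transport the resulting measure by the coupling of Theorem \ref{shadow}. The final velocities agree exactly, so the density bound is kept. We obtain $P_{j+1}\le P$, good at $T_{j+1}$ with
\[
\omega_{j+1}=\omega_j+(\log\log T_{j+1})^3+1 .
\]
The total loss is $C\sum_j\omega_{j+1}/\log T_j\le C\omega/\log s$.

Each transport moves the path by at most $T_{j+1}^{-3}$. Hence $P_j$ is carried by the event that $d(T_i)\ge T_i^{1/3}$ for all $i\le j$. These events decrease to a subset of $\Omega$.
\end{proof}

To pass from the energy surface to smooth laws, multiply $v$ by an independent factor uniform in $[1,3/2]$. This only changes the time scale, and it preserves $\Omega$.

\begin{proof}[Proof of Theorem \ref{size}]
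For (a), the resulting law is dominated by a constant multiple of a smooth law supported near the same cells, with uniform Lipschitz constant. No two disks collide before $s=\sqrt d$. By (S2), all but mass $O(e^{-\omega})$ is $\omega$-good at $s$, with $\omega=(\log\log s)^3$. Apply Lemma \ref{forever}.

For (b), approximate in total variation by a smooth law and put $s=r^{-1/2}$. The flux of Liouville measure through $\{|q_i-q_j|=2r\}$, modulo translations, is $O(r)$. So two disks collide before $s$ with probability $O(rs)\to0$. By (S2), mass $1-o(1)$ is $(\log\log s)^3$-good at $s$. Apply Lemma \ref{forever}, whose constants do not depend on $r$.
\end{proof}

\begin{lemma}\label{enter}
Let $P$ be smooth and $c,\eta\in(0,1)$. Suppose that, for every fixed $n$,
\[
P\Big(\max_{u\le t_k}d(u)\ge t_k^c\ \text{ for }k=1,\dots,n\Big)\ge1-\eta-o(1)\quad\text{as }\min t_k\to\infty .
\]
Then for arbitrarily large $T$ there is $P'\le P$ of mass at least $1-4\eta$ which is $(\eta\log T)$-good at $T$.
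\end{lemma}

\begin{proof}
Choose large constants $M$, $M'$ and $n$, in this order. The first two are powers of $1+h$, with $cM'>2M$. Put $s_k=s^{(M')^k}$ and $T=s_n^M$, and let $s\to\infty$. We use the process kicked from time $0$.

Let $\tau_k$ be the first integer time at which $d\ge s_k^c/2$. Since the speeds are bounded, $\tau_k>s_{k-1}^M$. By Theorem \ref{shadow}, with probability $1-\eta-o(1)$ we have $\tau_k\le s_k$ for all $k\le n$.

Liouville measure is preserved, and the volume accessible by time $s_k$ is $O(s_k^{2N})$. So at each time up to $s_k$ the energies have density $O(s_k^{2N})$. We may thus assume that all speeds at $\tau_k$ exceed $s_k^{-N-1}$.

Say that trial $k$ \emph{succeeds} if no pair is close during $[\tau_k,s_k^M]$. We claim that its conditional probability is at least some $\kappa=\kappa(c,M)>0$. Let the disks move freely from $\tau_k$, and consider the elapsed times $u_j=s_k^{j\gamma}$, with $\gamma$ small. For a pair whose larger speed is $\lambda$, put $b_j=\max(s_k^c,\sqrt{\lambda u_j})$.

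With probability $1-o(1)$, the distance of this pair at elapsed time $u_j$ is at least $s_k^{-2\gamma}b_j$. This follows from Corollary \ref{free}(a) if $\sqrt{\lambda u_j}\le s_k^{c-\gamma}$, and from (b) otherwise. With probability $1-o(1)$, the distance changes by at most $s_k^\gamma b_j$ before $u_{j+1}$. By \eqref{hit}, the conditional probability that some pair becomes close in $[u_j,u_{j+1}]$ is at most $C\gamma/c\le1/2$. There are about $M/\gamma$ such intervals, which proves the claim.

Choose $n$ with $(1-\kappa)^n<\eta$. On the event that trial $k$ is the first success, $E(s_k^M)=E(s_k)$. After mass $o(1)$ is removed, this event is $(2N+1)\log s_k$-good at time $s_k^M$. Lemma \ref{window} carries it to time $T$ with a relative loss $C/M$. The sum over $k$ is $(C/M)\log T$-good at $T$. Take $M>C/\eta$, and return to the true dynamics by Theorem \ref{shadow}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
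Fix a small $\eta>0$. Randomize the total speed as above, and replace the law by a smooth one within $\eta/2$ in total variation. If $P(\Omega)=1$, the hypothesis of Lemma \ref{enter} holds for some $c$. It also holds, with $c=1/3$, if the rescaled positions have a limit density. In either case Lemmas \ref{enter} and \ref{forever} give $P(\Omega)\ge1-C\eta$. This proves the converse.

For the direct statement, these lemmas provide good measures of mass at least $1-C\eta$ at all large times $T_j$. Fix finitely many values of $a$, and a large constant $a_0$. Let $s$ be the last $T_j$ below $T^{\exp(-a_0)}$. Switch on the kicks at $s$, using as horizon a fixed power of $T$ much larger than all the times observed. By Theorem \ref{shadow} it is enough to treat this kicked process. We can take $\omega$ of order $(\log\log T)^5$, so that $\omega/\log s\to0$.

We first find the next encounter from a spread state at time $\tau$. Let the disks move freely, and divide time into intervals $[t,t^{1+\gamma}]$. At their left ends the state is spread with probability $1-o(1)$. By \eqref{meet}, each pair becomes close during such an interval with conditional probability $\gamma/(1+\gamma)+o(1)$. By Lemma \ref{spread}(iii) and \eqref{meet}, two different pairs do so with probability $O(\gamma^2)+o(1)$.

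Let $T\to\infty$ and then $\gamma\to0$. Uniformly in the spread state, $\log\log\vartheta-\log\log\tau$ becomes exponential with rate $\binom N2$. The pair becomes uniform and independent of this time.

By Lemma \ref{encounter}, the state is spread again after a further time $o(1)$ on the scale $\log\log t$. By Theorem \ref{pair}(iii), the new share of the pair has asymptotically the law $\pi$, independently of the history up to $\vartheta$. The density bound survives any fixed number of encounters, so we can iterate. Hence $E(T^{e^a})$ is asymptotically the exchange process, multiplied by the total energy and started at a time before $-a_0$. As $a_0\to\infty$ it becomes stationary.

With probability $1-O(\gamma)-o(1)$, there is no encounter during $[T^{1-\gamma},T^{1+\gamma}]$, and the displacements at time $T^{1-\gamma}$ are $o(\sqrt T)$. We may therefore let the disks move freely in this interval. Given the past, Lemma \ref{IP} shows that they converge to independent Brownian motions with covariances $\sqrt{E_i}\,\sigma$.

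By \eqref{gap}, the states modulo $\Z^2$ mix in time $L^2e^\omega=o(\sqrt T)$. So the directions at a given time of order $T$ are asymptotically uniform and independent of the rescaled paths. At time $T^{1+\gamma}$ the state is spread again. The argument of the last two paragraphs then shows that the later energies depend on the past only through the current ones.

Undoing the change of speed replaces $T$ by $T/|v|$. The factor $|v|$ is conserved, so the same arguments apply. Finally let $\gamma\to0$, $a_0\to\infty$ and $\eta\to0$. \qed

\section{Remarks}
\begin{enumerate}
\item The weight in \eqref{pi} is $\lambda_1+\lambda_2$, the diffusivity of the relative position. The share which survives an encounter is sampled according to its rate of escape. For $N=2$ the speed of a disk has the limit density $\frac32\lambda(\lambda+\sqrt{1-\lambda^2})$.

\item We have $\int w^2\,d\pi=23/70$. Stationarity and symmetry give $\EXP\cE_1^2=\frac{23}{70}\EXP(\cE_1+\cE_2)^2$. Together with $\sum\cE_i=1$, this yields
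\[
\EXP\cE_1^2=\frac{23}{N(12N+11)}<\frac2{N(N+1)} .
\]
The right side is the microcanonical value. So $\pi_N$ is never the uniform law on the simplex.

\item We expect $\Omega$ to have full measure. A proof would have to exclude invariant sets of positive measure on which some disks stay bound together. This is a question of Boltzmann--Sinai type, and our method does not address it.

\item The condition $r<r_0$ is used only in Lemma \ref{passage}. Theorem \ref{size}(a) does not need it.
\end{enumerate}

\appendix

\section{Proof of the shadowing theorem}

The comparison of random perturbations with true orbits by shadowing is classical for uniformly hyperbolic systems \cite{K88}. Here we use only the monotonicity of the quadratic form $\delta q\cdot\delta v$ in semi-dispersing billiards \cite{SC87,LW95}, and we accept polynomial losses.

\begin{proof}[Proof of Theorem \ref{shadow}]
Generate the kicks from \emph{proposals} of rate $2/L$ for each disk. A proposal carries $\zeta$ and a threshold uniform in $[0,2]$. It is acted upon if the speed exceeds the threshold.

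The configuration space is the complement of a union of convex sets. We call their boundaries \emph{walls}. Two walls which meet are uniformly transversal, and all curvatures are $O(T^2)$. Let $\eta=T^{-A_1}$. Call a kicked trajectory on $[0,T]$ \emph{regular} if the following hold.
\begin{itemize}
\item At each collision, the normal velocity and the distance to the other walls are at least $\eta$.
\item Each local minimum of the distance to a wall inside a free flight is at least $\eta$.
\item The proposal times, $0$ and $T$ are $\eta$-separated. At these times the distance to the walls is at least $\eta$, and at proposals the speed differs from the threshold by at least $\eta$.
\end{itemize}
The law at every time has a bounded density and is carried by a region of volume $T^C$. In this region, the collisions and minima which violate the conditions have Liouville flux at most $T^C\eta$. The excluded states have volume at most $T^C\eta$. So for large $A_1$ the trajectory is regular with probability at least $1-T^{-2}$. From now on, exponents $C$ may depend on $A_1$ but not on $A$.

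Fix the proposals and a regular trajectory. Place a time $s_k$ midway between each two consecutive events (collisions or proposals), and put $s_0=0$, $s_n=T$. Then $n\le T^C$. Multiply all kicks by $\alpha\in[0,1]$, and let $F_k(\cdot,\alpha)$ be the evolution from $s_{k-1}$ to $s_k$. On a ball of radius $T^{-C}$ around our trajectory it is smooth, with two derivatives bounded by $T^C$. Each differentiation in $\alpha$ gains a factor $\eps$. We solve, for states $z_0,\dots,z_n$,
\begin{equation}\label{bvp}
q(z_0)=\tilde q(0),\qquad z_k=F_k(z_{k-1},\alpha),\qquad v(z_n)=\tilde v(T).
\end{equation}

Let $\mathcal J$ be the Jacobian matrix of this system in $z$. We claim that $\|\mathcal J^{-1}\|\le T^C$. A solution of the linearized system with data of size at most $1$ is a Jacobi field with jumps of size at most $1$ at the times $s_k$, and with $|\delta q(0)|,|\delta v(T)|\le1$. Let $V=\max|\delta v|$. Collisions preserve $|\delta q|$, so $|\delta q|\le TV+n+1$.

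The form $\delta q\cdot\delta v$ grows at rate $|\delta v|^2$ in free flight. It does not decrease at collisions, because the walls bound convex sets. It changes by $O(\eps V|\delta q|)$ at a kick. Every value of $\delta v$ persists for a time at least $c\eta$. Comparing the form at $0$ and at $T$ gives
\[
c\eta V^2\le Cn(TV+n)(1+\eps V).
\]
For large $A$ this implies $V\le T^C$, which proves the claim.

By the implicit function theorem, \eqref{bvp} can be continued from $\alpha=1$ with $|dz/d\alpha|\le T^C\eps$. For large $A$ the solution stays in the balls above, so it reaches $\alpha=0$. There it is a true trajectory with the stated closeness. Write $\tilde x\mapsto x$ for the resulting map of initial states. It is injective, because the continuation can be reversed uniquely.

Up to sign, $\det\mathcal J$ equals $\det(\partial v(T)/\partial v(0))$. The Jacobian of $\tilde x\mapsto x$ is the ratio of its values at $\alpha=1$ and $\alpha=0$. Also
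\[
\Big|\frac d{d\alpha}\log|\det\mathcal J|\Big|=\Big|\operatorname{tr}\Big(\mathcal J^{-1}\frac{d\mathcal J}{d\alpha}\Big)\Big|\le T^C\eps .
\]
The initial density is Lipschitz. Hence, for fixed proposals, the image of $P$ on the regular set is dominated by $P$ up to mass $T^C\eps$. Take $A$ large, and couple the remaining mass arbitrarily.
\end{proof}

\section{Proof of the results on one encounter}

Let $\mu_w$ be the measure $m\otimes m$ on the states of two disks with share $w$, taken modulo joint translations. Put $\mu=\int_0^1\mu_w\,dw$. Its restriction to $\{|X|\ge2r\}$ is invariant for the kicked pair. Throughout this appendix
\[
u=\rho^5=(\log T)^{1800},\qquad a=10^{-5}.
\]
A pair returns to close range roughly $\log T$ times in one encounter. We need a Doeblin bound much better than $1/\log T$, and we obtain it from trajectories with a single collision.

\subsection{Escaping from a collision}
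Fix an interior point $q_0$ of $D$, and let $t_*$ be half its distance to $\partial D$. Call a direction $\theta$ \emph{$\delta$-long} if the homogeneous weak stable manifold of $(q_0,\theta)$ contains a graph over the ball $B(q_0,\delta)$. We call this graph the \emph{leaf} of $\theta$.

A leaf has the form $(q,-\nabla\psi(q))$, where $\psi$ is convex and $|\nabla\psi|=1$. The level curves of $\psi$ are stable wave fronts, and their curvature lies between two positive constants independent of $\delta$. By (S3), for suitable $c>0$ and small $\delta$, a direction is $\delta$-long provided that
\begin{equation}\label{long}
\varrho_n\ge\Lambda^{-n}\delta^c\quad\text{for all }n\ge0 .
\end{equation}

Start two free particles at $q_0$, with speeds satisfying $\lambda_1^2+\lambda_2^2=1$ and with directions $\theta_1,\theta_2$. Suppress the kicks during the first $L$ units of arclength of each. Let $p(\theta_1,\theta_2)$ be the probability that their distance is at least $\delta$ throughout $[t_*,u]$ and at least $2\rho^2$ at time $u$.

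\begin{lemma}\label{escape}
Let $\eta>0$, let $\delta$ be small enough, and let $T$ be large. For all speeds there is a set $\Theta\subset S^1\times S^1$ of normalized measure at least $1-\eta$ such that, for $(\theta_1^0,\theta_2^0)\in\Theta$,
\[
\int_{\Gamma_1\times\Gamma_2}p\ d\theta_1d\theta_2\ge c_\delta u^{-a}.
\]
Here $\Gamma_i$ is the set of $\delta$-long directions within $\delta^{10}$ of $\theta_i^0$. If $\min\lambda_i\le2\delta^2$, then $\Theta$ can be taken to be a product set.
\end{lemma}

\begin{proof}
Assume $\lambda_1\ge\lambda_2$. Put $t_0=(\log1/\delta)^8$, $B=2^{1/a}$ and $t_k=B^kt_0$. Adjust the last ratio within $[B,B^2]$ so that the last $t_k$ equals $u$.

\emph{Early approaches.} For uniform directions, the probability of coming within $4\delta$ during $[t_*,t_0]$ is at most $Ct_0^2\delta^c$. To see this, fix the path of particle $2$ and one of its free flights. Fix also a component for particle $1$ at its $n$th collision. Let $f(z)$ be the least length of a polygon from $q_0$ to $z$ which visits the corresponding closed scatterers in order. This function is convex. Along the next flight it equals the arclength, and its gradient is the direction of motion.

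Suppose that two rays of the component come within $4\delta$ of particle $2$ on the fixed flight, at points $z,z'$ and times $t\le t'$. Then
\[
|z'-z|\le\lambda_2(t'-t)+8\delta\le f(z')-f(z)+8\delta\le\nabla f(z')\cdot(z'-z)+8\delta .
\]
So $z$ is within $C\sqrt\delta$ of the line of the second ray. Rays from an unstable curve diverge. Hence the two starting points are within $C\sqrt\delta/\cos\varphi$ of each other, where $\varphi$ is the collision angle.

A homogeneous curve longer than $\delta^{1/8}$ has $\cos\varphi\ge c\delta^{1/8}$. The approaching rays thus form a fraction $O(\delta^{1/4})$ of it. Shorter components have weight $O(\delta^c)$ by (S1). The first flight is treated in the same way, with $f(z)=|z-q_0|$. Summing over $n$ and over the flights of particle $2$ gives the bound.

\emph{Stages.} Let $\cG_k$ record the following for each particle $i$: its history up to the last kick before arclength $\lambda_it_k+t_k^{1/4}$, and the component which contains it at the first collision beyond that arclength. By (S1), $\cG_k$ determines the paths up to time $t_k$ within $C\exp(-ct_k^{1/4})\le\delta^{10}$. In particular $\cG_0$ determines the initial directions to this accuracy.

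Fix a small $b=b(\eta)>0$. Stage $k$ \emph{succeeds} if the recorded data guarantee three things:
\begin{itemize}
\item the distance at time $t_k$ is at least $b\sqrt{t_k}$;
\item both components satisfy $|\log|W||\le t_k^{1/20}$;
\item the distance is at least $\delta$ on $[t_{k-1},t_k]$, where $t_{-1}=t_*$.
\end{itemize}
By the preceding estimate, (S1) and (S2), stage $0$ succeeds with probability at least $1-\eta/4$.

Given success at stage $k$, the relative motion until $t_{k+1}$ is asymptotically Brownian on the scale $\sqrt{t_k}$, by Lemma \ref{IP}. This is uniform in the speeds. Planar Brownian motion does not hit points. The length condition holds with probability close to one by (S1); note that kicks occur only when $t_{k+1}\ge L/2$, and $L^{1/20}\gg\log T$. So, for small $\delta$, each stage succeeds with conditional probability at least $1/2$. By extra randomization we make it exactly $1/2$. All stages after the initial one then succeed with probability at least $u^{-a}$.

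\emph{Long leaves.} Given $\cG_0$, conditioning on all these successes multiplies the probability of a $\cG_j$-event by at most $2^j$. A violation of \eqref{long} at step $n$ is contained in a $\cG_j$-event of probability at most $C(\Lambda^{-n}\delta^c)^c$, where $2^j\le C(1+n)^4$. Indeed, by (S1), the component $2n+\log(1/\delta)$ collisions from the start determines $\varrho_n$ accurately enough, after $c$ is decreased if necessary.

The weighted sum of these probabilities tends to $0$ with $\delta$. So, outside a set of $\cG_0$-atoms of measure $\eta/4$, both directions are $\delta$-long with conditional probability at least $1/2$. Finally discard the atoms in which one of the two factors has measure below a small constant depending on $\delta$. The remaining atoms form $\Theta$.

If $\lambda_2\le2\delta^2$, particle $2$ moves less than $\delta$ before $t_0$. The two distance conditions at stage $0$ can then be imposed on particle $1$ alone. Every other condition can be imposed on each particle separately, so $\Theta$ can be taken to be a product.
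\end{proof}

\subsection{Single collisions}
A \emph{passage} is a piece of a kicked trajectory of the pair with the following properties. It has duration $2u$. It contains exactly one collision of the disks, at its midpoint. At both of its ends $|X|\ge\rho^2$.

\begin{lemma}\label{passage}
There are $r_0,w_0>0$ and intervals $J(w)\subset[w_0,1-w_0]$, for $0<w<1$, of length at least $w_0$, with $J(w)=[\frac14,\frac34]$ when $w\in[w_0,1-w_0]$. They have the following property. For $r<r_0$ and large $T$, the flux under $\mu_w$ of passages with outgoing share in $dw'$ is at least $c_ru^{-2a}dw'$ on $J(w)$.
\end{lemma}

\begin{proof}
\emph{Reference velocities.} We choose incoming and outgoing velocities $v_i^\mp$ with the prescribed speeds and with nearly equal total momenta. The outgoing directions, and the reversed incoming ones, are to lie in the respective sets $\Theta$.

First fix $\delta$ for $\eta=1/10$. Suppose $\lambda_2^-\le\delta^{10}$, and take $\lambda_2^+\in[\delta^2,2\delta^2]$. Choose $v_1^+\perp v_2^+$, and $v_1^-$ parallel to their sum. The momenta differ by $O(\delta^{10})$. Both sets $\Theta$ are products, so a common rotation of these three vectors, and a suitable $\theta_2^-$, meet the requirement. The case $\lambda_1^-\le\delta^{10}$ is symmetric. This defines $w_0=\delta^{20}$, and $J(w)$ for $w\notin[w_0,1-w_0]$.

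Next let $w\in[w_0,1-w_0]$ and $w'\in[\frac14,\frac34]$. Choose the total momentum uniformly in a thin annulus around the unit circle. Put $v_1^-$ on its left and $v_1^+$ on its right. Both pairs of directions then have densities bounded in terms of $w_0$. With a smaller $\eta$ and a new $\delta$, the requirement is met again.

In both cases the outgoing directions are nearly perpendicular, both outgoing speeds are at least $\delta^2$, and $|v_1^+-v_1^-|\ge c\delta^2$.

\emph{Joining four leaves.} Take any four directions from the sets $\Gamma_i^\pm$ of Lemma \ref{escape}. Let $\psi_i^\pm$ be the functions of their leaves, so that $\nabla\psi_i^-$ is the incoming direction and $-\nabla\psi_i^+$ is the outgoing one. Minimize
\[
\Psi(q_1,q_2)=\sum_{i=1,2}\big(\lambda_i^-\psi_i^-(q_i)+\lambda_i^+\psi_i^+(q_i)\big)
\]
over $|q_1-q_2|\le2r$ and $|\frac12(q_1+q_2)-q_0|\le\delta^3$.

The function $\Psi(q,q)$ has gradient $O(\delta^{10})$ at $q_0$ and Hessian at least $c\delta^2$. Hence, if $r\le\delta^{10}$, the second constraint is inactive at the minimum. This fixes $r_0$. At the minimum, the velocities given by the leaves satisfy
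\[
v_1^+-v_1^-=-(v_2^+-v_2^-)=k(q_1-q_2),\qquad k\ge0 .
\]
They are within $O(\delta^3)$ of the reference velocities. So $k>0$ and $|q_1-q_2|=2r$. Energy is conserved by the choice of speeds. This is therefore an elastic collision, with normal velocity at least $c\delta^2$.

After the collision the disks move apart on straight lines until time $t_*$. Each stays within $O(\delta^3)$ of the particle started at $q_0$ on the same leaf. Up to a time shift, it approaches that particle exponentially. With probability at least $c$ there is no kick in the first $L$ units of arclength. The next kick then couples the two exactly, up to this shift, except with probability $O(\sqrt\eps)$. The same holds for the past, which is independent of the future given the collision. So the collision is the midpoint of a passage with probability at least $c\,p^-p^+-O(\sqrt\eps)$, where $p^\pm$ are the values of $p$ for the two pairs of leaves.

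\emph{The flux.} For a state $(q,\theta)$ with $q\in B(q_0,\delta)$, let $\xi(q,\theta)$ be the measure of the set of $\delta$-long directions whose leaves pass over $q$ below $\theta$. We count from one fixed leaf, so $\xi$ takes values in a circle. By the holonomy bound in (S3), $\xi$ is Lipschitz. It is constant on leaves, and it carries Lebesgue measure on the long directions to Lebesgue measure.

For fixed $w$, the collisions form a five-dimensional manifold, with coordinates $(q_1,q_2,\theta_1^-,\theta_2^-)$. On the part which we use, the flux has density at least $c_r$, and the map
\[
(q_1,q_2,\theta_1^-,\theta_2^-)\longmapsto(\xi_1^-,\xi_2^-,\xi_1^+,\xi_2^+,w')
\]
is Lipschitz, uniformly in $w$. We have just seen that it attains every quadruple of leaves from the sets $\Gamma_i^\pm$, for each $w'\in J(w)$. The area formula and Lemma \ref{escape} give the claim.
\end{proof}

\subsection{Proof of Theorem \ref{pair}}

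\emph{Parts (i) and (ii).} Discard the initial states with a speed below $e^{-2\omega}$. Apply the first bound of Theorem \ref{LLT} to the faster disk and the second to the slower one. After $k\ge1$ steps the free pair has law at most $CH(k\ell^2)^{-1}\mu$. Sum over $k\le T^2$. The path from the beginning of the first close step is then dominated by $CH\ell^{-2}\log T$ times the stationary measure of paths beginning with a close step.

The return map to close steps is injective and preserves the stationary measure. So the same bound holds for the $n$th close step. Let $x_n$ be the state at its end, and let $\nu\le\mu$ be the stationary measure of such end states. Then
\begin{equation}\label{dom}
\operatorname{law}(x_n)\le CH\ell^{-2}(\log T)\,\nu .
\end{equation}
By time reversal, $d\nu/d\mu$ is the probability that a free pair becomes close within time $\ell^2$. By Corollary \ref{free}(a), the $w$-marginal of $\nu$ has density $O(\ell^2)$. So $w(x_n)$ has density at most $CH\log T$.

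Call $x_n$ \emph{typical} if $|X|\ge\rho^2$ and both speeds are at least $e^{-2\omega}$. By \eqref{dom}, the event that one of the first $(\log T)^3$ states is not typical has mass $O(e^{-2\omega})$. From a typical state, the distance $R$ is reached before $\rho$ with probability at least $c/\log T$, by \eqref{hit}. This proves (i). The final share is $w(x_n)$ for some $n\le(\log T)^3$, which proves (ii).

\emph{A lower bound for the free pair.} Let $\cA=\{\ell\le|X|\le2\ell\}$. Start a free pair with speeds at least $e^{-2\omega}$ and with $\rho^2\le|X|\le3u$. Kill it when it becomes close. We claim that for $t\in[\ell^2/4,\ell^2]$ its density with respect to $\mu_w$ is at least
\begin{equation}\label{killed}
c\,\omega^{-1}\ell^{-2}\quad\text{on }\cA,
\end{equation}
up to a negligible measure.

By \eqref{hit} and Corollary \ref{free}(b), it reaches distance $\ell/\omega$ alive before time $\ell^2/8$ with probability at least $c/\omega$. From there, Theorem \ref{LLT} gives an unkilled density at least $c\ell^{-2}$ on $\cA$. Killing in the first half of the remaining time has probability $O(\log\omega/\omega)$, by \eqref{hit} and Corollary \ref{free}(a). By the upper bound on the density, it removes $o(\ell^{-2})$. The second half is treated by time reversal. This proves the claim.

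\emph{Doeblin's condition.} Join three pieces: a free path from $\cA$, a passage, and a free path to $\cA$. Use \eqref{killed}, its time reversal, and Lemma \ref{passage}. Integrate the collision time over the middle third of a step. From almost every typical state in $\cA$ with share $w$, the next step is close and has end law at least
\[
c\,u^{-2a}\omega^{-2}\ell^{-2}\,\mu\quad\text{on }\cA\cap\{w'\in J(w)\},
\]
up to a negligible error.

A typical $x_n$ has $\rho^2\le|X|\le3\ell^2$. By \eqref{hit} and Lemma \ref{IP}, with probability at least $c/\omega$ the pair begins a step in $\cA$ before it becomes close or reaches $R$. Now apply the last display twice. The law of $x_{n+2}$ dominates $\kappa$ times the normalized restriction of $\mu$ to $\cA\cap\{\frac14\le w\le\frac34\}$, where
\[
\kappa=c\,u^{-4a}\omega^{-5}\ge(\log T)^{-1/4}.
\]

Between two close steps, the distance $R$ is reached with probability $O(\omega/\log R)$. So two copies of the chain $x_n$ can be coupled within $(\log T)^{1/2}$ close steps, before either reaches $R$, except with probability $o(1)$ and on atypical states. Restriction to an event determined at $\vartheta$ preserves \eqref{dom} and the Markov property. This proves (iii) with some law $\pi_R$, independent of the initial measure, in place of $\pi$.

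\emph{Identification of the law.} Fix a Borel set $I\subset[0,1]$. Let $f(x)$ be the probability that the share lies in $I$ when the distance first reaches $R$. Let $Q$ be the transition operator for time $L^6$. Up to a negligible error, $Qf=f$ on $\{|X|\le R/2\}$.

Choose a smooth radial function $F$ on $\R^2$ which is constant for $|y|\le\ell^4$ and vanishes for $|y|\ge cR$. We require $|D^kF|\le C|y|^{-k}$ for $k=2,3$, and
\[
\Delta F=\beta_{\rm out}-\beta_{\rm in},
\]
where $\beta_{\rm out}$ and $\beta_{\rm in}$ are nonnegative bumps of integral one, supported on annuli of radii comparable to $R$ and $\ell^4$ respectively.

Put $\phi=F(Y)$, where $Y$ is as in \eqref{taylor} for the time-reversed free pair. The function $\phi$ is constant wherever the disks can interact within time $L^6$. By the invariance of $\mu$, the integral
\[
\int f\,(Q^*\phi-\phi)\,d\mu=\int\phi\,(Qf-f)\,d\mu
\]
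is negligible. The error terms in \eqref{taylor} integrate to $O(L^3\log T)=o(L^6)$. Hence
\[
\int f\,(\lambda_1+\lambda_2)\,\beta_{\rm in}(Y)\,d\mu=\int f\,(\lambda_1+\lambda_2)\,\beta_{\rm out}(Y)\,d\mu+o(1).
\]

From the outer annulus the disks become close before reaching $R$ with probability $o(1)$. So $f=1_I(w)+o(1)$ there. From the inner annulus they do so with probability $1-o(1)$. So the average of $f$ on the left is $\pi_R(I)+o(1)$. The two bumps have asymptotically the same $\mu_w$-integral, which does not depend on $w$. Therefore, uniformly in $I$,
\[
\pi_R(I)=\frac{\int_I(\sqrt w+\sqrt{1-w})\,dw}{\int_0^1(\sqrt w+\sqrt{1-w})\,dw}+o(1)=\pi(I)+o(1).
\]
This completes the proof. \qed

\end{document}
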